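# The sharp sum–product bound in $\mathbb F_p$ below $p^{2/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garaev proved in 2007 that $\max\{|A+A|,|AA|\}\gg\sqrt{p|A|}$ for $A\subset\mathbb F_p$ with $|A|>p^{2/3}$. This bound is best possible, and he conjectured that it persists for smaller sets, up to a factor $p^{\varepsilon}$. We prove his conjecture for all $|A|\ge p^{19/30}$, losing only a power of a logarithm. For differences and ratios we reach $|A|\ge p^{5/8}$. We also raise the sum–product exponent for small sets in positive characteristic from $49/38$ to $147/113>13/10$.

## 1. Introduction

For every $n\le p$ there is an $n$-element set $A\subset\mathbb F_p$ whose sum, difference, product and ratio sets all have size $O(\sqrt{pn})$ (see [4]). Indeed, let $M=\lceil\sqrt{pn}\rceil$. We may assume $M<p$. By averaging, some interval of length $M$ contains at least $M^2/p\ge n$ terms of a given geometric progression with $M$ distinct terms.

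Garaev [4] conjectured that every $A\subset\mathbb F_p$ satisfies

$$\max\{|A+A|,|AA|\}\gg_\varepsilon\min\{|A|^{2-\varepsilon},\ |A|^{1/2}p^{1/2-\varepsilon}\}.\tag{1}$$

The first term is wrong for very small sets, since the real counterexamples of [2] can be reduced modulo large split primes. The question considered here is how far down the second term is the truth.

The best previous lower bounds for $\max\{|A+A|,|AA|\}$ that I know of are as follows, with $n=|A|$.

| Source | Range | Bound |
|---|---|---|
| Garaev [4] | $n>p^{2/3}$ | $\sqrt{pn}$ |
| Mohammadi–Stevens [7] | $n\ll p^{1/2}$ | $n^{5/4}$, up to logarithms |
| Miao–Xie [6] | all $n$ | $\min\{n^{5/4},\sqrt{pn}\}$ |
| Lewko [5] | $n\le p^{41/71}$ | $n^{52/41-\varepsilon}$ |
| Lewko [5] | $n\le p^{1/3}$ | $n^{49/38-\varepsilon}$ |

The last three use the recent Szemerédi–Trotter theorem in positive characteristic. None of them lowers Garaev's threshold $p^{2/3}$ for the sharp bound.

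### Results

We write $X\ll Y$ for $X\le CY$, and $X\lesssim Y$ for $X\le C(\log n)^CY$, where $C$ is an absolute constant. Ratio sets use nonzero denominators.

**Theorem 1.** Let $F$ be a field of characteristic $p>0$, and let $A\subset F$ have $n\ge2$ elements. Then

$$\text{(a)}\qquad\max\{|A+A|,|AA|\}\gtrsim\min\{n^{49/38},\sqrt{pn}\},$$

$$\text{(b)}\qquad\max\{|A-A|,|A/A|\}\gtrsim\min\{n^{13/10},\sqrt{pn}\}.$$

Together with the construction above, this gives the following.

**Corollary 2.** Conjecture (1) holds for $|A|\ge p^{19/30}$. More precisely, for $p^{19/30}\le n\le p$,

$$\sqrt{pn}\ \lesssim\ \min_{A\subset\mathbb F_p,\ |A|=n}\max\{|A+A|,|AA|\}\ \ll\ \sqrt{pn}.$$

The same holds for differences and ratios when $p^{5/8}\le n\le p$.

**Theorem 3.** If, in Theorem 1, $n\le p^{1/2}$, then

$$\max\{|A+A|,|AA|\}\gtrsim n^{147/113}.$$

Here $147/113=1.3008\ldots$, while $49/38=1.2894\ldots$. Theorems 1 and 3 together improve the previous bounds by a power of $n$ throughout the range $n\le p^{2/3-\varepsilon}$. They do not determine the true order below $p^{19/30}$.

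### Method

The starting point is the strategy that Zhang, Wang and Zeng [13] use over $\mathbb R$. They keep an additive and a multiplicative third-moment parameter separate, bound each in terms of $|A+A|$ and $|AA|$, and couple them only at the end through Shakan's decomposition [10]. Lewko's exponent $49/38$ also uses that decomposition.

In characteristic $p$ the incidence bound has an extra term of size $|P||\mathcal L|/p$. Higher-energy arguments introduce auxiliary sets larger than $A+A$, and so lose a power of $n$ in this term. A sharp result allows no such loss. We avoid it in two steps.

1. Each structural parameter is replaced by a pair $(\theta,D)$, where $\theta$ is a density. The decomposition then exchanges $(\theta,D)$ for one operation with $(n/(p\theta),n/D)$ for the other (Lemma 6). A two-term decomposition for ordinary energies appears in Shkredov [11].
2. We run this decomposition at every scale, for both operations at once, and stop at a scale where a large part of $A$ changes behaviour. That part obeys a bound and its dual for the *same* operation (Proposition 7). The unknown scale then cancels exactly from the term involving $p$.

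The only external input is the following theorem. For $F=\mathbb F_p$ it was also proved, up to constants, in [6].

**Incidence theorem** (Lewko [5, Theorem 1]). In a plane over a field of characteristic $p>0$, the number of incidences between $u$ points and $v$ lines is at most

$$3(uv)^{2/3}+u+v+2uv/p.\tag{2}$$

### Conventions

The theorems are trivial for bounded $n$. We therefore delete $0$ from $A$ and assume $A\subset F^*$ and $n\ge3$. "The two groups" are $(F,+)$ and $(F^*,\times)$. A statement about an abelian group $G$ is written additively and applies to both. All sets denoted by capital Roman letters, other than $F$ and $G$, are finite.

Let $r_{B+C}(x)$ count the representations $x=b+c$ with $b\in B$, $c\in C$, and similarly for other operations. Put

$$E_q(Y)=\sum_x r_{Y-Y}(x)^q,$$

with a superscript $+$ or $\times$ when the group needs to be specified. Cauchy–Schwarz gives $E_2(Y)\ge|Y|^4/|Y\pm Y|$ for either sign.

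A *level set of $Y$ at height $t$* is a nonempty set $X=\{x:t\le r_{Y-Y}(x)<2t\}$ with $t\in\{1,2,4,\dots\}$. If $1\le|Y|\le n$ and $1\le q\le3$, some level set satisfies $t^q|X|\gtrsim E_q(Y)$.

We use Hölder's inequality for nonnegative functions in the form

$$\sum fg\le\Big(\sum f\Big)^{1/2}\Big(\sum f^3\Big)^{1/6}\Big(\sum g^3\Big)^{1/3}.\tag{3}$$

## 2. Control with two parameters

For $Z,B,C\subset G$, let $N_Z(B,C)$ be the number of pairs $(b,c)\in B\times C$ with $b+c\in Z$.

**Definition.** The set $Z$ is *$(\theta,D)$-controlled in $G$* if, for all $B,C\subset G$,

$$N_Z(B,C)\le\theta|B||C|+D(|B||C|)^{2/3}.$$

It is *nearly* $(\theta,D)$-controlled if it is $(\theta',D')$-controlled for some $\theta'\lesssim\theta$ and $D'\lesssim D$.

Control passes to subsets and to $-Z$, and the parameters add under unions. The name follows Bloom [1]. When $\theta=0$, the best value of $D^3/|Z|$ is, up to logarithms, the parameter $d^+(Z)$ or $d^\times(Z)$ of [10, 13].

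**Lemma 4.** Let $Z$ be $(\theta,D)$-controlled, with $|Z|\le n$. Then for all $B,C\subset G$ and either sign,

$$\sum_{x:\ r_{Z+B}(x)>2\theta|B|}r_{Z+B}(x)^3\lesssim D^3|B|^2,\tag{4}$$

$$\sum_x r_{Z+B}(x)\,r_{C\pm Z}(x)\lesssim\theta n|B||C|+n^{1/2}D^{3/2}|B|^{5/6}|C|^{2/3}.\tag{5}$$

*Proof.* For $t\ge\max\{1,2\theta|B|\}$, let $C_t=\{x:r_{Z+B}(x)\ge t\}$. Then

$$t|C_t|\le N_Z(C_t,-B)\le\tfrac12t|C_t|+D(|B||C_t|)^{2/3},$$

so $t^3|C_t|\le8D^3|B|^2$. Since $r_{Z+B}\le n$, a dyadic sum gives (4).

In (5), the terms with $r_{Z+B}(x)\le2\theta|B|$ or $r_{C\pm Z}(x)\le2\theta|C|$ contribute at most $4\theta n|B||C|$. By (3) and (4), the remaining terms contribute

$$\lesssim(n|B|)^{1/2}(D^3|B|^2)^{1/6}(D^3|C|^2)^{1/3}.\qquad\square$$

**Lemma 5.** Let $Y\subset F^*$, and let $B,C$ be subsets of one of the two groups. Suppose that, in this group, $r_{B+C}(y)\ge\Delta>0$ for all $y\in Y$. Then $Y$ is controlled in the other group with parameters

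$$\left(\frac{2|B||C|}{p\Delta},\ \frac{5(|B||C|)^{2/3}}{\Delta}\right).$$

*Proof.* Let $B_1,C_1\subset F$ and $B_2,C_2\subset F^*$ be nonempty, and put $Q=|B_1||C_1||B_2||C_2|$. It suffices to show that the number $I$ of solutions of $b_1+c_1=b_2c_2$ satisfies

$$I\le2Q/p+5Q^{2/3}.$$

By symmetry, assume $|B_1|\le|C_1|$ and $|B_2|\le|C_2|$. The solutions are the incidences between the $u=|C_2||B_1|$ points $(c_2,b_1)$ and the $v=|B_2||C_1|$ lines $y=b_2x-c_1$. Note that $uv=Q$.

If $u,v\le Q^{2/3}$, apply (2). Otherwise $\min\{u,v\}<Q^{1/3}$. Any three of the variables determine the fourth, so $I\le|B_1|v\le v^2$ and $I\le|B_2|u\le u^2$. Hence $I\le Q^{2/3}$. $\square$

The next lemma is proved by Shakan's greedy argument [10], keeping track of both parameters.

**Lemma 6 (decomposition).** Let $A'\subset A$, let $\theta,D>0$, and let $G$ be one of the two groups. There is a set $U\subset A'$ such that $U$ is $(\theta,D)$-controlled in $G$, and $A'\setminus U$ is nearly $\big(n/(p\theta),\,n/D\big)$-controlled in the other group.

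*Proof.* Suppose that $Y\subset A'$ is not $(\theta,D)$-controlled in $G$. Choose $B,C\subset G$ with

$$N:=\sum_{y\in Y}r_{B+C}(y)>\theta|B||C|+D(|B||C|)^{2/3}.$$

The terms smaller than $N/(2n)$ contribute at most $N/2$. The other terms lie in $O(\log n)$ dyadic ranges. So there are a nonempty $W\subset Y$ and a number $\Delta$ with $r_{B+C}\ge\Delta$ on $W$ and $\Delta|W|\gg N/\log n$. By Lemma 5, $W$ is controlled in the other group with parameters

$$O(\log n)\cdot\left(\frac{|W|}{p\theta},\ \frac{|W|}{D}\right).$$

Start with $Y=A'$ and remove such sets $W$ until the remainder $U$, possibly empty, is $(\theta,D)$-controlled. The removed sets have total size at most $n$. Adding their parameters proves the lemma. $\square$

## 3. A large set with two dual bounds

Let $K_0n$ be the maximum on the left of Theorem 1(a) or 1(b), whichever is being proved. Thus $1\le K_0\le n$.

In each of the two groups, every $a\in A$ has $n$ representations of the form $(a+a')+(-a')$ in case (a), or $(a-a')+a'$ in case (b). So in each group there are sets $B,C$ with

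$$|B||C|\le K_0n^2\qquad\text{and}\qquad r_{B+C}\ge n\ \text{ on }A.$$

By Lemma 5,

$$A\text{ is }\big(2K_0n/p,\ 5(K_0^2n)^{1/3}\big)\text{-controlled in both groups.}\tag{6}$$

Testing (6) on these same sets $B,C$ gives $n^2\le2K_0^2n^3/p+5K_0^{4/3}n^{5/3}$. This recovers the bound of [6]:

$$K_0\gg\min\{n^{1/4},\sqrt{p/n}\}.$$

It proves Theorem 1 when $n\ge p^{2/3}$.

Assume from now until the end of Section 5 that $n<p^{2/3}$. Put $K=\max\{K_0,n^{1/4}\}$. Then $K\ll K_0$, so it suffices to bound $K$ from below. For $\alpha>0$ define

$$\mathsf P(\alpha)=\left(\alpha,\ \Big(\frac{\alpha n^2}{K}\Big)^{1/3}\right),\qquad\mathsf P^*(\alpha)=\left(\frac n{p\alpha},\ \Big(\frac{Kn}{\alpha}\Big)^{1/3}\right).$$

These two pairs are exchanged by the map $(\theta,D)\mapsto(n/(p\theta),n/D)$ of Lemma 6.

**Proposition 7.** There are a set $Z\subset A$ with $|Z|\gtrsim n$, a number $0<\alpha\le2K/\sqrt n$, and a choice $G$ of one of the two groups, such that $Z$ is both nearly $\mathsf P(\alpha)$-controlled and nearly $\mathsf P^*(\alpha)$-controlled in $G$.

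*Proof.* Let $\alpha_i=2^i/K$, and let $J$ be the least positive integer with $\alpha_J\ge K/\sqrt n$. Since $n^{1/4}\le K\le n$, we have $\alpha_J\le2K/\sqrt n$ and $J\ll\log n$.

For $1\le i\le J$, apply Lemma 6 to $A$ with the pair $\mathsf P(\alpha_i)$, once in each group. Call the resulting sets $U_i^+$ and $U_i^\times$. Then

$$V_i=A\setminus(U_i^+\cup U_i^\times)$$

is nearly $\mathsf P^*(\alpha_i)$-controlled in both groups. By (6), this also holds for $i=0$ if we set $V_0=A$.

Suppose first that $|V_J|\ge n/2$. We have

$$\alpha_J^2\ge K^2/n\ge n^{-1/2}\ge n/p,$$

so $\mathsf P^*(\alpha_J)\le\mathsf P(\alpha_J)$ in both coordinates. Take $Z=V_J$, $\alpha=\alpha_J$, and either group.

Otherwise $|V_{i-1}\setminus V_i|\ge n/(2J)$ for some $1\le i\le J$. Then one of the sets $V_{i-1}\cap U_i^+$ and $V_{i-1}\cap U_i^\times$ has at least $n/(4J)$ elements. Call it $Z$, and let $G$ be the corresponding group. In $G$, the set $Z$ is $\mathsf P(\alpha_i)$-controlled and nearly $\mathsf P^*(\alpha_{i-1})$-controlled. Since $\mathsf P^*(\alpha_{i-1})\le2\mathsf P^*(\alpha_i)$, we may take $\alpha=\alpha_i$. $\square$

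## 4. A projection lemma

This section is a variant of the arguments of Schoen–Shkredov [9], Rudnev–Stevens [8] and Cushman [3]. We need a version that involves only the tail of the third energy,

$$H_\rho(Z)=\sum_{h:\ r_{Z-Z}(h)>\rho}r_{Z-Z}(h)^3.$$

Here $Z$ is any nonempty subset of an abelian group, and $m=|Z|$.

**Lemma 8.** Put $\mu=m^2/(8|Z+Z|)$. There is a set $Y\subset Z$ with $|Y|\ge m/2$ such that, with

$$S=\{s:r_{Y+Z}(s)\ge\mu\},$$

every $y\in Y$ satisfies $y+z\in S$ for at least $3m/4$ elements $z\in Z$.

*Proof.* Start with $Y=Z$. Suppose that, for the current $Y$, some $y\in Y$ has $r_{Y+Z}(y+z)<\mu$ for more than $m/4$ elements $z$. Delete $y$, and charge each of these sums $y+z$ once. Repeat while possible.

A sum is charged only when its current multiplicity is below $\mu$, and each charge lowers that multiplicity by one. So there are at most $\mu|Z+Z|=m^2/8$ charges, and hence at most $m/2$ deletions. $\square$

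**Lemma 9.** Let $(Y,S)$ be either the pair from Lemma 8 or the pair $(Z,Z-Z)$. Let $X$ be a level set of $Y$ at height $t$, and put

$$T=\#\{(s,s')\in S^2:s-s'\in X\}.$$

Then for every $\rho\ge0$,

$$T\gg\frac{t^2|X|^2m^2}{\rho t^2|X|+H_\rho(Z)}.$$

*Proof.* For the first pair, consider the triples $(y,y',z)\in Y^2\times Z$ with $y-y'\in X$ and $y+z,\,y'+z\in S$. By Lemma 8 there are at least $t|X|m/2$ of them. Map each triple to $(y+z,y'+z)$, a pair counted by $T$.

Two triples with the same image differ by $(h,h,-h)$ for some $h$. Let $q(h)$ count the pairs $(y,y')\in Y^2$ with $y-y'\in X$ and $y+h,\,y'+h\in Y$. Then

$$\sum_hq(h)=\sum_{x\in X}r_{Y-Y}(x)^2\le4t^2|X|,\qquad q(h)\le r_{Z-Z}(h)^2.$$

The number of ordered pairs of triples with the same image is therefore at most

$$\sum_hq(h)\,r_{Z-Z}(h)\le4\rho t^2|X|+H_\rho(Z),$$

where we split the sum according to whether $r_{Z-Z}(h)\le\rho$. Cauchy–Schwarz gives the claim.

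For the second pair, use all triples with $y-y'\in X$ and map them to $(y-z,y'-z)$. Triples with the same image differ by $(h,h,h)$, and the same count applies. $\square$

## 5. Proof of Theorem 1

Take $Z,\alpha,G$ from Proposition 7 and write $G$ additively. Then $|Z+Z|\le Kn$ in case (a), and $|Z-Z|\le Kn$ in case (b). Use the first pair $(Y,S)$ of Lemma 9 in case (a), and the second in case (b). In both cases $|S|\le Kn$.

The control $\mathsf P(\alpha)$ and (4), with $B=-Z$, give a number $\rho\lesssim\alpha n$ such that

$$H_\rho(Z)\lesssim\alpha n^4/K.\tag{7}$$

So Lemma 9 shows that, for a level set $X$ of $Y$ at height $t$,

$$t^2|X|\gtrsim n^3/K\quad\Longrightarrow\quad T\gtrsim n|X|/\alpha.\tag{8}$$

We bound $T$ from above using the dual control $(\theta,D)=\mathsf P^*(\alpha)$. It satisfies

$$\theta\alpha=n/p,\qquad D^3=Kn/\alpha.\tag{9}$$

**Case (a).** Choose $X$ with $t^2|X|\gtrsim E_2(Y)\gtrsim n^3/K$. Either $t\le\rho$, or (7) gives

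$$t^3|X|\le H_\rho(Z)\lesssim\alpha n\,t^2|X|.$$

In both cases $t\lesssim\alpha n$, and so

$$|X|\gtrsim\frac{n}{K\alpha^2}.\tag{10}$$

Every $s\in S$ has at least $\mu\gtrsim n/K$ representations $s=z_1+z_2$ with $z_1,z_2\in Z$. The equation $s-s'=x$ then reads $z_1-x=s'-z_2$. By (8) and (5),

$$\frac{n^2|X|}{K\alpha}\lesssim\mu T\le\sum_wr_{Z-X}(w)\,r_{S-Z}(w)\lesssim\theta Kn^2|X|+n^{1/2}D^{3/2}|X|^{5/6}(Kn)^{2/3}.$$

Dividing by the left side,

$$1\lesssim\theta\alpha K^2+\left(\frac{\alpha^6K^{10}D^9}{n^5|X|}\right)^{1/6}.$$

By (9), the first term equals $K^2n/p$, whatever the value of $\alpha$. By (9), (10) and $\alpha\le2K/\sqrt n$,

$$\frac{\alpha^6K^{10}D^9}{n^5|X|}\lesssim\frac{\alpha^5K^{14}}{n^3}\ll\frac{K^{19}}{n^{11/2}}.$$

Hence $K\gtrsim\min\{\sqrt{p/n},\,n^{11/38}\}$, which proves (a).

**Case (b).** Choose $X$ with $t|X|\gtrsim E_1(Z)\gtrsim n^2$. Since $|X|\le Kn$, we have $t^2|X|\gtrsim n^3/K$, so (8) applies.

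Every $x\in X$ has at least $t$ representations $z_1-z_2$. The equation $s-s'=x$ then reads $s+z_2=s'+z_1$. By (8) and (5),

$$\frac{n^3}{\alpha}\lesssim tT\le\sum_wr_{Z+S}(w)^2\lesssim\theta K^2n^3+D^{3/2}K^{3/2}n^2.$$

Using (9) and $\alpha\le2K/\sqrt n$, we obtain

$$1\lesssim\frac{K^2n}p+\left(\frac{\alpha K^4}{n}\right)^{1/2}\ll\frac{K^2n}p+\left(\frac{K^5}{n^{3/2}}\right)^{1/2}.$$

Hence $K\gtrsim\min\{\sqrt{p/n},\,n^{3/10}\}$, which proves (b). $\square$

## 6. Proof of Theorem 3

In this section $n^2\le p$ and $Kn=\max\{|A+A|,|AA|\}$. In this range the density parameter can be removed.

**Lemma 10.** For $A'\subset A$ and $D>0$, the set $A'$ splits into a multiplicatively $(0,2D)$-controlled part and an additively nearly $(0,n/D)$-controlled part.

*Proof.* First, if $|Z|\le n$ and $Z$ is $(\theta,D)$-controlled with $\theta\le D^3/n^2$, then $Z$ is $(0,2D)$-controlled. To see this, put $q=|B||C|$. If $q\le(n/D)^6$, then $\theta q\le Dq^{2/3}$. Otherwise

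$$N_Z(B,C)\le n\min\{|B|,|C|\}\le nq^{1/2}\le Dq^{2/3}.$$

Now apply Lemma 6 in the multiplicative group with the pair $(D^3/n^2,D)$. The dual pair is $\big((n/D)^3/p,\ n/D\big)$. Since $p\ge n^2$, the observation applies to both parts. $\square$

The next lemma is [13, Lemma 5.1], which rests on Cushman's argument [3]. We keep the third energy as a separate parameter.

**Lemma 11.** Let $Z\subset G$ be $(0,D)$-controlled, with $n\lesssim|Z|\le n$ and $|Z+Z|\le Kn$. Then

$$n^{58}\lesssim K^{29}D^{15}E_3(Z)^{12}.$$

*Proof.* Take $Y,S,\mu$ from Lemma 8, so that $\mu\gtrsim n/K$. Put $\Phi=E_{12/7}(Y)$ and choose a level set $X$ of $Y$ with $t^{12/7}|X|\gtrsim\Phi$. Lemma 9 with $\rho=0$ gives

$$T\gtrsim t^2|X|^2n^2/E_3(Z).$$

Writing $s=y+z$ turns $s-s'=x$ into $z-x=s'-y$. By (3) and (4),

$$\mu T\le\sum_wr_{Z-X}(w)\,r_{S-Y}(w)\lesssim n^{1/2}D^{1/2}|X|^{5/6}\,\|r_{S-Y}\|_3.$$

Since $\mu1_S\le r_{Y+Z}$, we have $\mu\,r_{S-Y}\le1_Z*r_{Y-Y}$. Let $X_u$ be the level set of $Y$ at height $u$. The triangle inequality and (4) give

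$$\mu\|r_{S-Y}\|_3\le\sum_u2u\,\|r_{Z+X_u}\|_3\lesssim D\max_u u|X_u|^{2/3}\le D\,E_{3/2}(Y)^{2/3}.$$

By Hölder's inequality, $E_{3/2}(Y)\le E_1(Y)^{3/10}\Phi^{7/10}$. So the last expression is at most $Dn^{2/5}\Phi^{7/15}$. Combining these estimates,

$$\Phi^{7/6}\lesssim t^2|X|^{7/6}\lesssim K^2D^{3/2}E_3(Z)\,n^{-31/10}\,\Phi^{7/15}.$$

Thus $\Phi^7\lesssim K^{20}D^{15}E_3(Z)^{10}n^{-31}$. Finally, Hölder's inequality gives

$$(n^3/K)^9\lesssim E_2(Y)^9\le\Phi^7E_3(Y)^2\lesssim K^{20}D^{15}E_3(Z)^{12}n^{-31}.\qquad\square$$

The last ingredient is a characteristic-$p$ version of an estimate that Xue [12] proved over $\mathbb R$.

**Lemma 12.** There is a set $A'\subset A$ with $|A'|\ge n/2$ and $E_3^+(A')\lesssim K^{3/4}n^{13/4}$.

*Proof.* **Step 1: lines with prescribed slopes.** Consider all lines whose slopes lie in a given $k$-element subset of $F^*$. For $B\subset F$ with $|B|\le n^2$, put $i_B(\ell)=|\ell\cap(B\times B)|$. Summing over these lines, we claim that

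$$\sum_\ell i_B(\ell)=k|B|^2,\qquad\sum_{\ell:\ i_B(\ell)>4|B|^2/p}i_B(\ell)^3\lesssim|B|^4+k|B|^2.\tag{11}$$

The first statement is clear. It shows that the lines with $i_B\le4$ contribute at most $16k|B|^2$ to the sum of cubes.

Suppose that $v$ lines have $i_B\ge u$, where $\max\{4,4|B|^2/p\}\le u\le|B|$. Then (2) gives

$$uv/4\le3(|B|^2v)^{2/3}+|B|^2,$$

so $vu^3\ll|B|^4$. Since $i_B\le|B|$, a dyadic sum proves (11). If $|B|\le n$, then $4|B|^2/p\le4$, so the restriction on $\ell$ in (11) may be dropped.

**Step 2: a piece with small multiplicative energy.** Let $H$ be the minimum of $E_3^+(Y)$ over all $Y\subset A$ with $|Y|\ge n/2$. Then $H\le n^4$. We show that every such $Y$ contains a nonempty set $W$ with

$$E_2^\times(W)\lesssim|W|^4\,n^{10/3}H^{-4/3}.\tag{12}$$

Choose an additive level set $X$ of $Y$ with $t^3|X|\gtrsim H$. Since $t|X|\le n^2$, we have $t^2\gtrsim H/n^2$. Also $\sum_{y\in Y}r_{X+Y}(y)\ge t|X|$. By dyadic pigeonholing there are a nonempty $W\subset Y$ and a number $\Delta$ such that

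$$r_{X+Y}\ge\Delta\ \text{ on }W,\qquad\Delta|W|\gtrsim t|X|.$$

Choose a multiplicative level set $\Lambda$ of $W$, of size $k$ and at height $\tau$, with $k\tau^2\gtrsim E_2^\times(W)$. Note that $k\le k\tau\le|W|^2\le n^2$.

If $w_2=\lambda w_1$ and $w_j=x_j+y_j$ for $j=1,2$, then $(y_1,y_2)$ and $(-x_1,-x_2)$ lie on a common line of slope $\lambda$. Summing over the lines with slopes in $\Lambda$ gives the first inequality in

$$k\tau\Delta^2\le\sum_\ell i_Y(\ell)\,i_{-X}(\ell)\lesssim k|X|^2+k^{1/2}n^{5/3}|X|^{4/3}.\tag{13}$$

For the second inequality there are two cases.

- If $|X|\ge n$, the lines with $i_{-X}\le4|X|^2/p$ contribute at most $4kn^2|X|^2/p\le4k|X|^2$. By (3) and (11), the other lines contribute $\lesssim(kn^2)^{1/2}(n^4)^{1/6}(|X|^4)^{1/3}$.
- If $|X|<n$, exchange the roles of the two functions in (3). The whole sum is then $\lesssim(k|X|^2)^{1/2}(n^2|X|^2)^{1/6}(n^4)^{1/3}$.

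Both products equal $k^{1/2}n^{5/3}|X|^{4/3}$, which proves (13).

If the first term on the right of (13) is the larger, then $\tau\lesssim|X|^2/\Delta^2\lesssim|W|^2/t^2$. Hence

$$E_2^\times(W)\lesssim\tau|W|^2\lesssim|W|^4n^2/H,$$

which implies (12) because $H\le n^4$. If the second term is the larger, then

$$k\tau^2\lesssim\frac{n^{10/3}|X|^{8/3}}{\Delta^4}\lesssim\frac{|W|^4n^{10/3}}{(t^3|X|)^{4/3}},$$

which again gives (12).

**Step 3: taking a union.** Starting from $Y=A$, remove such sets $W$ until fewer than $n/2$ elements remain. Their union $W_*$ has more than $n/2$ elements.

The quantity $E_2^\times(W)^{1/4}$ is the $L^4$ norm of the Fourier transform of $1_W$ on the discrete group $F^*$. It is therefore subadditive on disjoint unions. By (12),

$$n^3/K\ll E_2^\times(W_*)\lesssim n^{22/3}H^{-4/3}.$$

Thus $H\lesssim K^{3/4}n^{13/4}$. $\square$

*Proof of Theorem 3.* Take $A'$ from Lemma 12 and apply Lemma 10 to it with $D=n^{56/113}$. Let $Z$ be the larger of the two parts, so that $|Z|\ge n/4$.

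Suppose that $Z$ is the multiplicatively controlled part. Then (4) gives $E_3^\times(Z)\lesssim D^3n^2$, and Lemma 11 in the multiplicative group gives

$$K^{29}\gtrsim n^{34}D^{-51}=n^{29\cdot34/113}.$$

Suppose instead that $Z$ is the additively controlled part. Then Lemmas 11 and 12 give $n^{58}\lesssim K^{29}(n/D)^{15}K^9n^{39}$, that is,

$$K^{38}\gtrsim n^4D^{15}=n^{38\cdot34/113}.$$

In both cases $K\gtrsim n^{34/113}$, so $Kn\gtrsim n^{147/113}$. $\square$

## References

1. T. F. Bloom, *Control and its applications in additive combinatorics*, arXiv:2501.09470.
2. T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, *The sum-product conjecture is false for real numbers*, arXiv:2605.28781.
3. A. Cushman, *A note on the sum-product problem and the convex sumset problem*, arXiv:2512.13849.
4. M. Z. Garaev, *The sum-product estimate for large subsets of prime fields*, Proc. Amer. Math. Soc. 136 (2008), 2735–2739; arXiv:0706.0702.
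5. M. Lewko, *A Szemerédi–Trotter theorem in arbitrary fields*, arXiv:2609.27023.
6. C. Miao and R. Xie, *The Szemerédi–Trotter estimate in finite field with its applications*, arXiv:2609.35190.
7. A. Mohammadi and S. Stevens, *Attaining the exponent 5/4 for the sum-product problem in finite fields*, arXiv:2103.08252.
8. M. Rudnev and S. Stevens, *An update on the sum-product problem*, Math. Proc. Cambridge Philos. Soc. 173 (2022).
9. T. Schoen and I. D. Shkredov, *On sumsets of convex sets*, Combin. Probab. Comput. 20 (2011).
10. G. Shakan, *On higher energy decompositions and the sum-product phenomenon*, arXiv:1803.04637.
11. I. D. Shkredov, *On asymptotic formulae in some sum-product questions*, arXiv:1802.09066.
12. B. Xue, *Asymmetric estimates and the sum-product problems*, arXiv:2005.09893.
13. K. Zhang, Y. Wang and Y. Zeng, *A refined sum–product estimate via higher energies*, arXiv:2609.25711.
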